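\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\goa}{\mathfrak a}
\newcommand{\cP}{\mathcal P}
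\newcommand{\Iw}{\mathsf a}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Fourier positivity for spherical functions]{Fourier Positivity for Spherical Functions:\\ the full unitary spectrum, sharp bounds and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple group over a local field, $A$ a maximal split torus and $K$ a maximal compact subgroup adapted to $A$. We prove that a non-zero bi-$K$-invariant positive definite function has strictly positive Fourier transform on every closed subgroup of $A$ on which it is integrable. Bj\"orklund, Liu, Yu and Zhang proved this for the unitary principal series and the full torus.

For real groups we determine the Fourier transform of a positive definite spherical function up to polynomial factors: it decays exponentially, at an explicit rate, with the distance to Kostant's polytope. We also obtain a lower bound with optimal exponent for variances. Finally, we disprove, over every local field, the conjecture of the same authors that positivity holds for all closed non-compact abelian subgroups.
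\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Fourier transforms on abelian subgroups}

Let $G$ be the group of $F$-points of a connected semisimple linear algebraic group over a local field $F$, and let $K<G$ be a maximal compact subgroup. We write $\cP$ for the set of non-zero continuous bi-$K$-invariant positive definite functions on $G$. If $H<G$ is closed and abelian, each $\psi\in\cP$ defines a positive definite function on
\[
H_K=H/(H\cap K).
\]
If this function is integrable, its Fourier transform is continuous and non-negative. Following Bj\"orklund, Liu, Yu and Zhang \cite{BLYZ}, we say that $(H,\psi)$ has \emph{Fourier positivity} if the transform has no zeros.

\subsection*{Motivation from limit theorems}

Let $\Gamma<G$ be a lattice and let $f\in L^2(G/\Gamma)$ be non-zero, $K$-invariant and of mean zero. Then $\psi_f(g)=\langle g.f,f\rangle$ belongs to $\cP$. In central limit theorems for the action of $H$, such as those of \cite{BG}, the limiting variance is $\int_H\psi_f$. Fourier positivity ensures that the limit law is non-degenerate, and lower bounds for the transform make this quantitative. Since $L^2(G/\Gamma)$ need not be tempered, one wants to treat the entire unitary spectrum.

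\subsection*{The conjecture and earlier work}

The following is proposed in \cite{BLYZ}.

\begin{conjecture}
Fourier positivity holds for every closed non-compact abelian $H<G$ and every $\psi\in\cP$ which is integrable on $H_K$.
\end{conjecture}

It is proved there when $H$ is a maximal split torus in standard position and the spherical Bochner measure of $\psi$ charges the unitary principal series. For $\SL_n(F)$, that paper also gives a recursive formula for principal series parameters $\lambda$, and the bound
\begin{equation}\label{eq:old}
\wh\phi_\lambda(\mu)\ge Ce^{-D(\|\lambda\|+\|\mu\|)}
\end{equation}
with unspecified $D$. The rest of the unitary spectrum is left open. In a related direction, Michels \cite{Mi} and Harris \cite{Ha} estimate integrals of spherical functions with large parameter against compactly supported functions on a flat.

\subsection*{Notation and statement of results}

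Let $A<G$ be a maximal $F$-split torus. Except in Section~\ref{sec:counter}, we assume that $K$ is \emph{adapted} to $A$. For Archimedean $F$ this means that the Cartan involution of $K$ preserves $A$. Otherwise it means that $K$ is the stabilizer of a special vertex in the apartment of $A$.

\begin{maintheorem}\label{A}
Let $H$ be a closed abelian subgroup of the centralizer $Z_G(A)$, for instance any closed subgroup of $A$. If $\psi\in\cP$ is integrable on $H_K$, then $(H,\psi)$ has Fourier positivity.
\end{maintheorem}

There is no condition on the Bochner measure, and $\psi$ need not be integrable on $A$. For Archimedean $F$ the theorem extends to all closed abelian subgroups stable under the Cartan involution (Remark~\ref{rem:theta}).

\subsection*{Sharp bounds for real groups}

In the next two theorems, $G$ is a connected non-compact semisimple linear Lie group. Let $\goa$ be a Cartan subspace, $r=\dim\goa$, and let $\Sigma\subset\goa^*$ and $W$ be the restricted root system and its Weyl group. Put
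\[
\wh\psi(\mu)=\int_\goa\psi(\exp X)e^{-i\mu(X)}\,dX,\qquad\mu\in\goa^*.
\]
The spherical functions $\phi_\lambda$, $\lambda\in\goa_\bC^*$, are indexed so that the unitary principal series corresponds to $\lambda\in i\goa^*$. Let $\|\cdot\|_\Sigma$ be the norm on $\goa^*$ with unit ball $\conv(\Sigma)$, and set
\[
d(\mu,\mu')=\min\{\|\mu-\nu\|_\Sigma:\nu\in\conv(W\mu')\}.
\]
We say that $\psi$ has \emph{rate} $\delta>0$ if $\psi(\exp X)=O(e^{-\delta|X|})$. Every positive definite spherical function which is integrable on $\exp\goa$ has some rate, and one rate serves for the whole principal series.

\begin{maintheorem}\label{B}
There are constants $N=N(G)$ and $C=C(G,\delta)$ such that, for every positive definite spherical function $\phi_\lambda$ of rate $\delta$ and every $\mu\in\goa^*$,
\[
C^{-1}T^{-N}e^{-\pi d(\mu,\im\lambda)}\le\wh\phi_\lambda(\mu)\le C\,T^{N}e^{-\pi d(\mu,\im\lambda)},
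\qquad T=2+|\lambda|+|\mu|.
\]
\end{maintheorem}

This replaces \eqref{eq:old} by the exact exponential rate in both variables, for all real groups. For $\SL_n(\bR)$, with coordinates in decreasing order,
\[
d(\mu,\mu')=\max_{0\le k<n}\ \sum_{j\le k}(\mu_j-\mu'_j).
\]
At $\mu=0$ we also find the best power. For a positive definite spherical function $\omega$, let $E(\omega)\ge0$ be its eigenvalue for the positive Laplacian $\Delta$ of $G/K$.

\begin{maintheorem}\label{C}
There is $c=c(G)>0$ such that, if $\psi\in\cP$ is integrable on $\exp\goa$ and has spherical Bochner measure $\sigma$, then
\[
\wh\psi(0)\ge c\int E(\omega)^{-r/2}\,d\sigma(\omega).
\]
The inequality becomes false, for every $G$, if $r/2$ is replaced by a smaller positive number.
\end{maintheorem}

Thus the variance of a $K$-invariant observable $f$ with integrable correlations along $\exp\goa$ is at least $c\|\Delta^{-r/4}f\|_2^2$.

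\subsection*{Counterexamples}

The conjecture is false in general. In the next theorem $K$ is the standard maximal compact subgroup.

\begin{maintheorem}\label{D}
Let $F$ be any local field.
\begin{enumerate}
\item Let $S<\PGL_2(F)$ be a maximal split torus to which $K$ is not adapted. Then some principal series spherical function $\phi$ is integrable on $S$ and satisfies $\int_S\phi=0$.
\item For every $n\ge2$ there are a maximal split torus $S<\PGL_n(F)$ and a positive definite spherical function $\phi$, integrable on $S$, with $\int_S\phi=0$.
\item In $\PGL_2(\mathbb Q_2)$, let $\gamma=\left(\begin{smallmatrix}4&1\\0&2\end{smallmatrix}\right)$. Some principal series spherical function $\phi$ satisfies $\sum_{n\in\bZ}\phi(\gamma^n)=0$, with absolute convergence.
\end{enumerate}
\end{maintheorem}

So the conjecture fails for connected $H$ (take $F=\bC$), for groups of higher rank, and for $H\cong\bZ$. By Theorems \ref{A} and \ref{D}, it holds for a maximal split torus of $\PGL_2(F)$ exactly when $K$ is adapted to that torus.

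In our Archimedean examples $H_K$ has a non-trivial compact subgroup. We do not know whether the conjecture holds for real groups when $H_K\cong\bR^k\times\bZ^l$. We have also not optimized the exponent $N$ in Theorem~\ref{B}.

\subsection*{Some comments on the proof}

Restricting to subgroups attached to roots is a standard way to bound matrix coefficients from above (see \cite{Oh}), and \cite{BLYZ} reduces to a full-rank subgroup of type $\mathrm A$. We use one root at a time, but we use all the roots. On each line parallel to a root, $\wh\psi$ is a superposition of rank-one transforms. These satisfy a Harnack inequality which is uniform in the representation, so $\wh\psi$ inherits the inequality. A zero of $\wh\psi$ would therefore spread along all root lines, and hence everywhere. No result of \cite{BLYZ} is needed.

For the lower bounds we choose an efficient chain of root lines, by an argument from the proof of Kostant's convexity theorem \cite{Ko}. The upper bound combines the Harnack inequality with the complex convexity theorem of Gindikin and Kr\"otz \cite{GK} and the doubling method of Kr\"otz and Stanton \cite{KS}.

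\section{Preliminaries}

We write $\langle y\rangle=1+|y|$. Positive constants $c,C$ may change from line to line. They depend only on $G$, unless a subscript indicates otherwise.

\subsection{Spectral measures on split tori}

Put $Z=Z_G(A)$. If $F$ is Archimedean, we view $G$ as a real Lie group, so that $Z=(Z\cap K)\exp\goa$. Otherwise we put $\goa=X_*(A)\otimes\bR$, and $Z$ acts on the apartment by translations. In both cases we get a proper homomorphism $\log:Z\to\goa$ with kernel $Z\cap K$. Its image $\Lambda$ is $\goa$ in the first case and a lattice in the second. We fix a $W$-invariant inner product on $\goa$, and write $\alpha^\vee\in\goa$ for the coroot of $\alpha\in\Sigma$.

The dual of $\Lambda$ is $\wh\Lambda=\goa^*/\Lambda^\perp$. Each $\psi\in\cP$ has a finite, non-zero \emph{spectral measure} $m=m_\psi$ on $\wh\Lambda$, defined by
\[
\psi(z)=\int e^{i\mu(\log z)}\,dm(\mu),\qquad z\in Z.
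\]
If $\psi$ is integrable on $\Lambda$, then $dm=\wh\psi\,d\mu$ for the dual Haar measure $d\mu$.

We shall use the spherical Bochner theorem: for a Gelfand pair, a continuous bi-invariant positive definite function is the integral of the positive definite spherical functions against a finite positive measure.

\subsection{Spherical functions on real groups}\label{sec:real}

Let $G$ be as in Theorem~\ref{B}. Fix an Iwasawa decomposition $G=U\exp(\goa)K$, with projection $\Iw:G\to\goa$ and half sum of roots $\rho$. Then
\begin{equation}\label{eq:double}
\phi_\lambda(g^{-1}h)=\int_Ke^{(\rho+\lambda)(\Iw(kh))+(\rho-\lambda)(\Iw(kg))}\,dk,
\end{equation}
and $\re\lambda\in\conv(W\rho)$ if $\phi_\lambda$ is bounded \cite[Chapter IV, Lemma 4.4 and Theorem 8.1]{He}.

Suppose that $\phi_\lambda(g)=\langle\pi(g)v,v\rangle$ is positive definite, with $\pi$ unitary and $v$ a $K$-fixed unit vector. Its Laplace eigenvalue $E$ is at most $C\langle\lambda\rangle^2$. It equals $\sum_j\|d\pi(X_j)v\|^2$, where $X_j$ runs over an orthonormal basis of the tangent space of $G/K$. Keeping only a basis of $\goa$, we get
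\begin{equation}\label{eq:moment}
\int|\mu|^2\,dm_{\phi_\lambda}(\mu)\le E.
\end{equation}
Either $\phi_\lambda$ is invariant under a non-compact simple factor of $G$, or it has some rate $\delta>0$ \cite{Cow,CHH}. In the first case its spectral measure is carried by a root hyperplane.

Finally, we recall the complex convexity theorem \cite{GK}; for general $G$ see \cite[Section 5]{KO}.

\begin{theorem}\label{thm:GK}
Let $\Omega=\{Y\in\goa:|\alpha(Y)|<\pi/2\text{ for all }\alpha\in\Sigma\}$. For $g\in G$, the map $X\mapsto\Iw(g\exp X)$ extends holomorphically to $\goa+i\Omega$. The extension is jointly continuous in $g$ and the complex variable, and
\[
\im\Iw(g\exp(X+iY))\in\conv(WY).
\]
\end{theorem}

\section{The rank-one case}

\subsection{The group $\SL_2(\bR)$}

The positive definite spherical functions of $\SL_2(\bR)$ are indexed by $s\in i[0,\infty)\cup[0,\frac12]$. Their values at $\operatorname{diag}(e^{x/2},e^{-x/2})$ are
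\begin{equation}\label{eq:sl2}
\varphi_s(x)=\frac2\pi\int_0^{\pi/2}(e^x\cos^2\theta+e^{-x}\sin^2\theta)^{s-\frac12}\,d\theta .
\end{equation}
The spectral measure of $\varphi_{1/2}=1$ is the unit mass at $0$. For $s\ne\frac12$ we write $\varphi_s(x)=\int e^{itx}g_s(t)\,dt$.

\begin{lemma}\label{lem:sl2}
Let $s\neq\frac12$ and $\varepsilon=\frac12-\re s$. There is an absolute constant $c>0$ such that, for all $t,t'\in\bR$ and $R>0$,
\begin{align}
g_s(t)&\ge c\,\frac{\varepsilon^2+t'^2}{1+t'^2}\,\langle t-t'\rangle^{-1}e^{-\pi(|t|-|t'|)_+}\,g_s(t'),\label{eq:H1}\\
g_s(t)&\ge\frac cR\int_{|t|\le|t'|\le|t|+R}g_s(t')\,dt'.\label{eq:H2}
\end{align}
\end{lemma}

\begin{proof}
The substitution $\cot\theta=e^u$ exhibits $\varphi_s$ as $2/\pi$ times the convolution of the two functions $(2\cosh u)^{-1/2\pm s}$. The Fourier transform of $(2\cosh u)^{-z}$ is $\Gamma(\frac{z+it}2)\Gamma(\frac{z-it}2)/(2\Gamma(z))$. This gives the classical formula
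\[
g_s(t)=\frac{\cos\pi s}{4\pi^3}\prod_{\pm,\pm}\Gamma\Big(\frac14\pm\frac s2\pm\frac{it}2\Big).
\]
By Stirling's formula and $\Gamma(z)=\Gamma(z+1)/z$, we have, with absolute implied constants,
\begin{align*}
g_{i\tau}(t)&\asymp\langle t+\tau\rangle^{-1/2}\langle t-\tau\rangle^{-1/2}e^{-\pi(|t|-\tau)_+}&&(\tau\ge0),\\
g_{\frac12-\varepsilon}(t)&\asymp\frac{\varepsilon\langle t\rangle}{\varepsilon^2+t^2}\,e^{-\pi|t|}&&(0<\varepsilon\le\tfrac12).
\end{align*}
In both cases \eqref{eq:H1} follows from $\langle y\rangle\le\langle y-y'\rangle\langle y'\rangle$.

For \eqref{eq:H2} we may take $t\ge0$. The second expression is decreasing on $[0,\infty)$. The first is a decreasing function times $\langle t-\tau\rangle^{-1/2}$. So it suffices to check that
\[
\frac1R\int_0^R\langle y+u\rangle^{-1/2}\,du\le C\langle y\rangle^{-1/2},\qquad y\in\bR.
\]
If $R\le\langle y\rangle/2$, this holds because $\langle y+u\rangle\ge\langle y\rangle/2$. Otherwise it holds because the integral is at most $3\sqrt R$.
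\end{proof}

\subsection{Trees}

The next lemma covers regular and biregular trees together.

\begin{lemma}\label{lem:tree}
Let $a\ge2$ and $b\ge1$ be integers, and let $-1/b\le x\le1$. Define $\varphi$ by $\varphi(0)=1$, $\varphi(1)=x$ and
\begin{equation}\label{eq:rec}
ab\,\varphi(n+1)+(b-1)\varphi(n)+\varphi(n-1)=(a+1)bx\,\varphi(n),\qquad n\ge1.
\end{equation}
Then $\varphi(|n|)=\int e^{int}\,d\gamma(t)$ for a probability measure $\gamma$ on $\bR/2\pi\bZ$ which satisfies
\[
d\gamma(t)\ge c_{a,b}\Big(\int\sin^4t'\,d\gamma(t')\Big)dt .
\]
\end{lemma}

\begin{proof}
If $x=1$, or if $b=1$ and $x=-1$, then $\gamma$ is the unit mass at $0$ or $\pi$, and the claim is trivial. We exclude these cases. The recurrence gives
\begin{equation}\label{eq:gen}
\sum_{n\ge0}\varphi(n)z^n=\frac{ab+(b-1-bx)z}{D(z)},\qquad D(z)=z^2-\big((a+1)bx-b+1\big)z+ab .
\end{equation}
The numbers
\[
D(1)=(a+1)b(1-x),\qquad D(-1)=(a-1)(b-1)+(a+1)(1+bx)
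\]
are positive, and the roots of $D$ have product $ab>1$. Hence both roots lie outside the closed unit disc, and $\varphi$ decays exponentially.

Put $z=e^{it}$. The function $g(t)=\sum_{n\in\bZ}\varphi(|n|)z^n$ is twice the real part of \eqref{eq:gen}, minus $1$. Thus
\begin{align*}
|D(z)|^2g(t)&=|ab+(b-1-bx)z|^2-|abx-z|^2\\
&=b(1-x)\big[(b-1)|a+z|^2+(a^2-1)(1+bx)\big].
\end{align*}
The last expression is positive, and it varies by a factor of at most $9$ as $t$ varies. Moreover $c_{a,b}\sin^2t\le|D(e^{it})|\le C_{a,b}$. Indeed, a real root has distance at least $|\sin t|$ from $e^{it}$, and a non-real root has modulus $\sqrt{ab}\ge\sqrt2$. Therefore $g(t)\ge c_{a,b}\sin^4(t')g(t')$ for all $t,t'$, and it remains to integrate in $t'$.
\end{proof}

\section{The general semisimple case}

\subsection{Restriction to a rank-one subgroup}

The following inequality needs no integrability assumption.

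\begin{proposition}\label{prop:key}
For each $\alpha\in\Sigma$ there are a discrete subgroup $D_\alpha<\bR$ and a continuous function $w_\alpha\ge0$ on $\wh\Lambda\times\bR$ with the following properties. First, $w_\alpha(\mu,u)>0$ whenever $\mu(\alpha^\vee)\notin D_\alpha$. Second, for every $\psi\in\cP$ and every Borel function $f\ge0$ on $\wh\Lambda$,
\begin{equation}\label{eq:key}
\int f\,dm_\psi\ge\int\!\!\int_\bR w_\alpha(\mu,u)f(\mu+u\alpha)\,du\,dm_\psi(\mu).
\end{equation}
\end{proposition}

\begin{proof}
Put $V=\ker\alpha$, so that $\goa=\bR\alpha^\vee\oplus V$. We identify $V^*$ with the annihilator of $\alpha^\vee$.

\smallskip\noindent\textbf{Archimedean fields.}
A root vector for $\alpha$ and its image under the Cartan involution generate a copy of $\mathfrak{sl}_2(\bR)$ which contains $\alpha^\vee$ and commutes with $V$. Since $G$ is linear, we obtain a homomorphism $\SL_2(\bR)\times V\to G$ sending $\SO(2)$ into $K$. The spherical Bochner theorem, applied to the pullback of $\psi$, gives
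\begin{equation}\label{eq:dis}
\psi(\exp X)=\int\varphi_s(\alpha(X))\,e^{i\eta(X)}\,d\sigma_\alpha(s,\eta),\qquad X\in\goa,
\end{equation}
where $\eta\in V^*$ and $\sigma_\alpha$ is a finite positive measure. Thus $m_\psi$ is a superposition of the spectral measures of the $\varphi_s$, placed on the lines $t\mapsto\eta+t\alpha$. On each of these lines $t=\mu(\alpha^\vee)/2$.

It suffices to prove \eqref{eq:key} for each of these measures, with $D_\alpha=\{0\}$ and
\[
w_\alpha(\mu,u)=c\,\frac{t^2}{1+t^2}\,e^{-5|u|}.
\]
For $s=\frac12$ the right-hand side of \eqref{eq:key} vanishes. For other $s$, \eqref{eq:H1} gives
\[
g_s(t+u)\ge c\,\frac{t^2}{1+t^2}\,e^{-4|u|}g_s(t).
\]
Multiply by $e^{-|u|}f(\eta+(t+u)\alpha)$ and integrate in $t$ and $u$.

\smallskip\noindent\textbf{Non-Archimedean fields.}
Let $L$ be the Levi subgroup of semisimple rank one which contains $Z$ and has $\alpha$ as a root. Put $K_L=K\cap L$. We use the following standard facts; see \cite[Sections 2 and 3]{Ti} and \cite[Section 4]{Ca}.

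The extended building of $L$ is $\mathcal T\times V$, where $\mathcal T$ is a biregular tree with finite valencies at least $3$. The group $L$ acts on $V$ through a homomorphism $\tau:L\to V$, and $\tau(z)$ is the $V$-component of $\log z$ for $z\in Z$. As $K$ is special, $K_L$ is the stabilizer of a point $(o,0)$ with $o$ a vertex. It acts transitively on every sphere about $o$, we have $L=K_LZK_L$, and $(L,K_L)$ is a Gelfand pair.

Let $a+1$ be the valency of $o$. The orbit $Lo$ consists either of all vertices, or of those at even distance from $o$. In the first case put $b=1$. In the second, let $b+1$ be the valency of the neighbours of $o$. Rescale the distance so that its least positive value on $Lo$ is $1$. Then $zo$ has distance $|\alpha_0(\log z)|$ from $o$, where $\alpha_0$ is the positive multiple of $\alpha$ with $\alpha_0(\Lambda)=\bZ$.

By the spherical Bochner theorem, we may replace $\psi|_L$ by a positive definite spherical function $\omega$ of $(L,K_L)$. The group $Z_0=\{z\in Z:\log z\in V\}$ fixes $o$, and so it normalizes $K_L$. The spherical functional equation then gives $\omega(gz)=\omega(g)\omega(z)$ for $z\in Z_0$. Thus $\omega|_{Z_0}$ is a unitary character, which we write as $e^{i\eta\circ\tau}$ with $\eta\in V^*$.

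The positive definite spherical function $\omega e^{-i\eta\circ\tau}$ is right invariant under $K_LZ_0$, which is the stabilizer of $o$ in $L$. It is therefore a function $\varphi$ of the distance from $o$ to $go$. A point of $Lo$ at distance $n\ge1$ from $o$ has $(a+1)b$ points of $Lo$ at distance $1$ from it. Of these, $ab$, $b-1$ and $1$ lie at distance $n+1$, $n$ and $n-1$ from $o$, respectively. Hence the functional equation gives \eqref{eq:rec}. There are $b+1$ points of $Lo$ at mutual distance $1$, so positive definiteness gives $-1/b\le\varphi(1)\le1$.

It follows that the spectral measure of $\omega$ is the image of the measure $\gamma$ of Lemma~\ref{lem:tree} under $t\mapsto\eta+t\alpha_0$. Choose $0\neq y\in\Lambda\cap\bR\alpha^\vee$. At $\mu=\eta+t\alpha_0$ we have $\mu(y)=t\alpha_0(y)$ with $\alpha_0(y)\in\bZ$, so $|\sin\mu(y)|\le C|\sin t|$. Since the periodization of a Gaussian is bounded, Lemma~\ref{lem:tree} gives \eqref{eq:key} with
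\[
w_\alpha(\mu,u)=c\,e^{-u^2}\sin^4\mu(y).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{A}}

The map $\log$ identifies $H_K$ with a closed subgroup $B$ of $\Lambda$. Let $\mathsf p:\goa^*\to\wh B$ be the restriction map, a surjective homomorphism of Lie groups. Lift $m_\psi$ to a finite measure $m$ on $\goa^*$. By hypothesis, $\mathsf p_*m$ has a continuous density. We fix $\xi\in\wh B$ and show that $\mathsf p_*m$ dominates a positive multiple of Haar measure near $\xi$.

Iterating \eqref{eq:key} along roots $\beta_1,\dots,\beta_k$ gives, for Borel $f\ge0$ on $\wh B$,
\begin{equation}\label{eq:iter}
\int f\circ\mathsf p\,dm\ge\int\!\!\int_{\bR^k}w(\mu,u)\,f\Big(\mathsf p\Big(\mu+\sum_ju_j\beta_j\Big)\Big)\,du\,dm(\mu),
\end{equation}
where
\[
w(\mu,u)=\prod_{j=1}^kw_{\beta_j}\Big(\mu+\sum_{i<j}u_i\beta_i,\ u_j\Big).
\]

\smallskip\noindent\textbf{The starting point.}
Call an irreducible component of $\Sigma$ \emph{active} at $\mu$ if it contains a root $\alpha$ with $\mu(\alpha^\vee)\notin D_\alpha$. Let $M(\mu)\subset\goa^*$ be the span of the active components. For a given subspace $M$, the set $\{\mu:M(\mu)=M\}$ lies in countably many translates of $M$. If $\mathsf p(M)\ne\wh B$, the image of this set is Haar null, so the set is $m$-null. As there are only finitely many possible $M$, there is $\mu_0\in\operatorname{supp}m$ such that $M=M(\mu_0)$ maps onto $\wh B$. Choose $\mu_1\in\mu_0+M$ with $\mathsf p(\mu_1)=\xi$.

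\smallskip\noindent\textbf{The chain.}
By irreducibility, $M$ has a basis of roots $\beta_1,\dots,\beta_l$ such that, for each $j$, either $\mu_0(\beta_j^\vee)\notin D_{\beta_j}$ or $\beta_i(\beta_j^\vee)\ne0$ for some $i<j$. We use this list twice, so that $k=2l$ and $\beta_{l+j}=\beta_j$. Each $\nu\in\mu_0+M$ determines a point $u\in\bR^{2l}$ by
\[
\nu=\mu_0+\sum_{j\le l}u_j\beta_j=\mu_1-\sum_{j>l}u_j\beta_j .
\]
The numbers $(\mu_0+\sum_{i<j}u_i\beta_i)(\beta_j^\vee)$ are affine functions of $\nu$. For $j\le l$, each is non-constant or is a constant outside $D_{\beta_j}$, by the choice of basis. For $j>l$, each equals $(\mu_1-\sum_{i\ge j}u_i\beta_i)(\beta_j^\vee)$, which is non-constant. So for almost every $\nu$ we get a point $u^0$ with $w(\mu_0,u^0)>0$.

By continuity, $w$ is bounded below by a positive constant on a neighbourhood $U_1\times U_2$ of $(\mu_0,u^0)$. The homomorphism $u\mapsto\mathsf p(\sum u_j\beta_j)$ is surjective, hence a submersion. So the image of Lebesgue measure on $U_2$ dominates a positive multiple of Haar measure near $\xi-\mathsf p(\mu_0)$. We may shrink $U_1$ at will, and $m(U_1)>0$. The claim now follows from \eqref{eq:iter}. \qed

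\begin{remark}\label{rem:theta}
Let $F$ be Archimedean, and let $H$ be closed, abelian and stable under the Cartan involution $\theta$. Write $h=k\exp Y(h)$ for the polar decomposition. Since $\exp2Y(h)=\theta(h)^{-1}h\in H$, the group $H$ centralizes every $Y(h)$. Thus $h\mapsto Y(h)$ is a proper homomorphism with kernel $H\cap K$. After conjugation by $K$, its image lies in $\goa$. As $\psi(h)=\psi(\exp Y(h))$, Theorem~\ref{A} holds for $H$.
\end{remark}

\begin{remark}
Let $F$ be non-Archimedean, and fix a summable function on $\Lambda$. The functions $\psi\in\cP$ with $\psi(e)=1$ which are dominated by it form a compact set for pointwise convergence. On the product of this set with the compact group $\wh\Lambda$, the function $\wh\psi(\mu)$ is continuous. So Theorem~\ref{A} gives $\wh\psi\asymp1$ uniformly, the counterpart of Theorem~\ref{B}.
\end{remark}

\section{Sharp bounds}

In this section $G$ is as in Theorem~\ref{B}.

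\subsection{A Harnack inequality}

We begin with Kostant's construction of chains in a Weyl polytope \cite{Ko}.

\begin{lemma}\label{lem:chain}
Let $\nu\in\conv(W\mu')$. There are linearly independent roots $\beta_1,\dots,\beta_k$ and points $\nu_0,\dots,\nu_k$, with $\nu_0=\nu$ and $\nu_k\in W\mu'$, such that
\[
\nu_j-\nu_{j-1}\in\bR\beta_j,\qquad|\nu_{j-1}|\le|\nu_j|\qquad(1\le j\le k).
\]
\end{lemma}

\begin{proof}
We use induction on the rank, allowing root systems which do not span $\goa^*$. Rank zero is trivial. Choose any root $\beta_1$. The line $\nu+\bR\beta_1$ meets $P=\conv(W\mu')$ in a segment which is symmetric under the reflection in $\beta_1$. Let $\nu_1$ be an endpoint, so that $|\nu|\le|\nu_1|$.

Since the line leaves $P$ at $\nu_1$, there is $Y\in\goa$ with $\beta_1(Y)\ne0$ whose maximum on $P$ is attained at $\nu_1$. The corresponding face of $P$ is $\conv(W_Y\mu'')$, where $\mu''\in W\mu'$ and $W_Y$ is the Weyl group of $\{\alpha\in\Sigma:\alpha(Y)=0\}$. The span of this subsystem does not contain $\beta_1$. Apply the induction hypothesis to it and to $\nu_1$.
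\end{proof}

\begin{proposition}\label{prop:harnack}
If $\psi\in\cP$ has rate $\delta$, then for all $\mu,\mu'\in\goa^*$,
\[
\wh\psi(\mu)\ge c_\delta\,(1+|\mu|+|\mu'|)^{-2r}e^{-\pi d(\mu,\mu')}\,\wh\psi(\mu').
\]
\end{proposition}

\begin{proof}
Fix $\alpha\in\Sigma$ and put $\delta'=\min(\frac13,\delta|\alpha^\vee|/2)$. For $x\ge0$, \eqref{eq:sl2} gives
\[
|\varphi_{i\tau}(x)|\le\varphi_0(x)=O(e^{-x/3}),\qquad \varphi_s(x)\ge e^{-(\frac12-s)x}\quad(0\le s\le\tfrac12).
\]
Taking $X=x\alpha^\vee/2$ in \eqref{eq:dis}, we get
\[
\int_{s\in[0,1/2]}e^{-(\frac12-s)x}\,d\sigma_\alpha=O(e^{-\delta'x}).
\]
Hence $\frac12-\re s\ge\delta'$ for $\sigma_\alpha$-almost every $s$.

Now fix $u$ and integrate \eqref{eq:H1}, with $t'=t+u$, against $\sigma_\alpha$. This gives
\begin{equation}\label{eq:step}
\wh\psi(\mu)\ge c_\delta\langle u\rangle^{-1}e^{-\pi(|t|-|t+u|)_+}\,\wh\psi(\mu+u\alpha),\qquad t=\mu(\alpha^\vee)/2,
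\end{equation}
for almost every $\mu$, and then for every $\mu$ by continuity. The exponential factor is always at least $e^{-\pi|u|}$. It equals $1$ if $|\mu|\le|\mu+u\alpha|$.

Choose $\nu\in\conv(W\mu')$ with $\|\mu-\nu\|_\Sigma=d(\mu,\mu')$. By Carath\'eodory's theorem on a facet of $\conv(\Sigma)$, we can write $\nu-\mu=\sum_{j\le r}u_j\alpha_j$ with $\alpha_j\in\Sigma$, $u_j\ge0$ and $\sum u_j=d(\mu,\mu')$. Apply \eqref{eq:step} along these $r$ steps from $\mu$ to $\nu$. Then apply it along the chain of Lemma~\ref{lem:chain} from $\nu$ to $W\mu'$, where there is no exponential loss. There are at most $2r$ steps, each of length at most $C(|\mu|+|\mu'|)$. Since $\wh\psi$ is $W$-invariant, the result follows.
\end{proof}

\subsection{The lower bound in Theorem \ref{B}}

Write $\lambda=\lambda_R+i\lambda_I$, $\phi=\phi_\lambda$, $m=m_\phi$ and $n=\dim G/K$. To start a chain, we need some spectral mass near $\lambda_I$.

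\begin{lemma}\label{lem:start}
There is $\kappa=\kappa(G)>0$ such that, for every positive definite $\phi_\lambda$,
\[
\int e^{-2\kappa|\mu-\lambda_I|}\,dm(\mu)\ge c\langle\lambda\rangle^{-2n}.
\]
\end{lemma}

\begin{proof}
Realize $G$ as a transpose-stable subgroup of some $\SL_l(\bR)$, with $K=G\cap\SO(l)$ and $\goa$ diagonal. Put
\[
\chi(g)=e^{-\operatorname{tr}(gg^{\rm t})},\qquad p(g)=e^{(\rho+\lambda)(\Iw(g))},\qquad I=\int_G|\phi|^2\chi\,dg .
\]
By \eqref{eq:moment}, $\re\phi(e^X)\ge1-E|X|^2/2$. So $|\phi|\ge\frac12$ on a ball of radius $c/\langle\lambda\rangle$ in $G/K$, and $I\ge c\langle\lambda\rangle^{-n}$.

We have $\int_Kp(e^Xky)\,dk=p(e^X)\phi(y)$. Integrate this against $\overline{\phi(y)}\chi(y)\,dy$ and change variables to get
\[
I\,e^{(\rho+\lambda)(X)}=\int_Gp(g)\,\langle\pi(e^X)v,\pi(g)v\rangle\,\chi(e^{-X}g)\,dg .
\]
Now multiply by $e^{-|X|^2-(\rho+\lambda)(X)}$ and integrate over $\goa$. With
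\[
b_g(X)=e^{-|X|^2-(\rho+\lambda_R)(X)}\chi(e^{-X}g),\qquad v_g=\int_\goa b_g(X)e^{-i\lambda_I(X)}\pi(e^X)v\,dX,
\]
we obtain
\begin{equation}\label{eq:I}
I\le C\int_G|p(g)|\,\|v_g\|\,dg,\qquad\|v_g\|^2=\int|\wh b_g(\lambda_I-\mu)|^2\,dm(\mu).
\end{equation}

The function $\chi(e^{-X}g)=\exp(-\sum_je^{-2X_j}(gg^{\rm t})_{jj})$ is entire in $X$. Choose $\kappa$ so that $\cos2Y_j\ge\frac12$ for all $j$ whenever $Y\in\goa$ and $|Y|\le\kappa$. For such $Y$ we have $|\chi(e^{-X-iY}g)|\le\chi(e^{-X}g)^{1/2}$. Shifting the contour gives
\[
|\wh b_g(\xi)|\le Ce^{-\kappa|\xi|}B(g),\qquad B(g)=\int_\goa e^{-|X|^2-(\rho+\lambda_R)(X)}\chi(e^{-X}g)^{1/2}\,dX .
\]
The substitution $g=e^Xy$ shows that
\[
\int_G|p|B\,dg=C\int_G|p|\chi^{1/2}\,dy\le C,
\]
because $\lambda_R$ is bounded. This estimate also justifies the use of Fubini's theorem above. Inserting these bounds in \eqref{eq:I} proves the lemma.
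\end{proof}

Since $m$ is a probability measure, the region $|\mu-\lambda_I|>C\log(2+|\lambda|)$ contributes at most half of the lower bound in Lemma~\ref{lem:start}, if $C$ is large. Also, $e^{-2\kappa|\cdot|}$ is integrable. Hence there is $\mu'$ with
\[
|\mu'-\lambda_I|\le C\log(2+|\lambda|),\qquad\wh\phi(\mu')\ge c\langle\lambda\rangle^{-2n}.
\]
We have $d(\mu,\mu')\le d(\mu,\lambda_I)+\|\mu'-\lambda_I\|_\Sigma$. Proposition~\ref{prop:harnack} now gives the lower bound in Theorem~\ref{B}.

\subsection{The upper bound in Theorem \ref{B}}

Put $h(Y)=\max_{w\in W}\lambda_I(wY)$. The unit ball of the norm dual to $\|\cdot\|_\Sigma$ is $\frac2\pi\overline\Omega$. By convex duality, there is $Y\in\overline\Omega$ with
\begin{equation}\label{eq:dual}
\mu(Y)-h(Y)=\frac\pi2\,d(\mu,\lambda_I).
\end{equation}
By Theorem~\ref{thm:GK}, for $k\in K$ the function $f_k(z)=\Iw(k\exp zY)$ is holomorphic on the strip $|\im z|<1$, and $\im f_k(z)\in(\im z)\conv(WY)$. In particular $\im f_k$ is bounded. The gradient estimate for harmonic functions gives $|f_k'(z)|\le C/(1-|\im z|)$. Since $f_k(0)=0$,
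\[
|f_k(\pm i\theta)|\le C\log\frac1{1-\theta},\qquad0<\theta<1.
\]

By \eqref{eq:double}, for real $z$,
\[
\int e^{2iz\mu'(Y)}\,dm(\mu')=\int_Ke^{(\rho+\lambda)(f_k(z))+(\rho-\lambda)(f_k(-z))}\,dk .
\]
The right-hand side is holomorphic on the strip. A characteristic function which extends holomorphically to such a strip is given there by its defining integral, so the identity persists. Take $z=-i\theta$. The terms involving $\lambda_I$ contribute at most $2\theta h(Y)$ to the real part of the exponent, and $\lambda_R$ is bounded. Hence
\[
\int e^{2\theta\mu'(Y)}\,dm(\mu')\le(1-\theta)^{-C}e^{2\theta h(Y)}.
\]

By Proposition~\ref{prop:harnack}, $\wh\phi(\mu')\ge c_\delta T^{-2r}\wh\phi(\mu)$ whenever $|\mu'-\mu|\le1$. Restricting the last integral to this ball and using \eqref{eq:dual}, we find
\[
\wh\phi(\mu)\le C_\delta\,T^{2r}(1-\theta)^{-C}e^{-\theta\pi d(\mu,\lambda_I)}.
\]
Take $\theta=1-1/T$. Since $d(\mu,\lambda_I)\le CT$, this completes the proof of Theorem~\ref{B}. \qed

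\subsection{Proof of Theorem \ref{C}}

First let $\omega$ be a positive definite spherical function with some rate, and let $m=m_\omega$. Integrating \eqref{eq:H2} against $\sigma_\alpha$ gives, for every root $\alpha$ and every $R>0$,
\[
\wh\omega(\mu)\ge\frac cR\int_{|u|\le R,\ |\mu+u\alpha|\ge|\mu|}\wh\omega(\mu+u\alpha)\,du .
\]
This holds for every $\mu$, since both sides are continuous, and $c$ does not depend on the rate. Iterate it from $\mu=0$ along a basis of roots $\beta=(\beta_1,\dots,\beta_r)$. We obtain
\[
\wh\omega(0)\ge cR^{-r}m(Q_{\beta,R}),
\]
where $Q_{\beta,R}$ is the set of sums $\sum u_j\beta_j$ with all $|u_j|\le R$ whose partial sums have non-decreasing norms.

Apply Lemma~\ref{lem:chain} with $\nu=0$, and move the chain by an element of $W$ so that it ends at $\mu'$. Outside finitely many hyperplanes the chain has length $r$. So, up to a null set, the finitely many sets $Q_{\beta,CR}$ cover the ball $\{|\mu'|\le R\}$. Consequently
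\[
\wh\omega(0)\ge cR^{-r}m(\{|\mu'|\le R\}).
\]
For $R^2=2E(\omega)$, the ball has mass at least $\frac12$ by \eqref{eq:moment}. Thus $\wh\omega(0)\ge cE(\omega)^{-r/2}$.

Now let $\psi=\int\omega\,d\sigma(\omega)$ be integrable on $\exp\goa$. Then $m_\psi$ does not charge hyperplanes, so $\sigma$-almost every $\omega$ has some rate, by Section~\ref{sec:real}. The integrals $\int_\goa\omega(e^X)e^{-\varepsilon|X|^2}\,dX$ are non-negative. Letting $\varepsilon\to0$, Fatou's lemma gives $\wh\psi(0)\ge\int\wh\omega(0)\,d\sigma(\omega)$. This proves the inequality.

To see that the exponent is optimal, take a smooth radial function $f$ on $G/K$, supported in a ball of small radius $\varepsilon$, with $\|f\|_2=1$ and $\langle\Delta f,f\rangle\le C\varepsilon^{-2}$. The function $\psi(g)=\langle g.f,f\rangle$ is bounded by $1$ and supported in the ball of radius $2\varepsilon$, so $\wh\psi(0)\le C\varepsilon^r$. On the other hand $\int E\,d\sigma\le C\varepsilon^{-2}$. Jensen's inequality gives $\int E^{-s}\,d\sigma\ge c_s\varepsilon^{2s}$ for $s>0$. Letting $\varepsilon\to0$ rules out every $s<r/2$. \qed

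\section{Counterexamples}\label{sec:counter}

We now prove Theorem~\ref{D}. The zeros come from oscillating solutions of a second-order equation, as in the unipotent example in the introduction of \cite{BLYZ}. In that example the spherical function is not integrable on the subgroup, whereas here it is.

\subsection{The group $\PGL_2(F)$}

Let $\mathcal X=G/K$, with base point $o$. This is the hyperbolic plane, hyperbolic $3$-space, or the vertex set of the $(q+1)$-regular tree, where $q$ is the size of the residue field. The torus $S\cong F^\times$ preserves a geodesic, its axis. Let $\varrho(x)$ be the distance from $x$ to the axis. The group $S$ acts transitively on each level set of $\varrho$, and the hypothesis on $S$ says that $\varrho_0=\varrho(o)>0$.

Let $\phi$ be a principal series spherical function, viewed as a function of the distance. It decays exponentially, so
\[
u(x)=\int_S\phi(\operatorname{dist}(x,so))\,ds
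\]
converges absolutely and locally uniformly. The function $u$ is $S$-invariant, and it is an eigenfunction of the Laplacian, or of the adjacency operator, with the same eigenvalue as $\phi$. Such eigenfunctions are multiples of a single function $R\circ\varrho$ with $R(0)=1$, described below. Since $\int_S\phi=u(o)$, it suffices to find a principal series eigenvalue for which $R(\varrho_0)=0$.

In hyperbolic space of dimension $k=2$ or $3$, the function $R$ is the regular solution of
\[
-(JR')'=EJR,\qquad R'(0)=0,\qquad J(\varrho)=\cosh\varrho\,\sinh^{k-2}\varrho .
\]
The Dirichlet eigenvalues of this equation on $[0,\varrho_0]$ tend to infinity, and every $E\ge(k-1)^2/4$ belongs to the principal series. This settles the Archimedean case.

On the tree, for the adjacency eigenvalue $\beta$, the equations are
\[
(q-1)R(1)+2R(0)=\beta R(0),\qquad qR(j+1)+R(j-1)=\beta R(j)\quad(j\ge1).
\]
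Imposing $R(\varrho_0)=0$ gives the eigenvalue problem for a symmetrizable $\varrho_0\times\varrho_0$ matrix. Let $\beta$ be one of its eigenvalues. Restrict $R\circ\varrho$ to the vertices with $\varrho<\varrho_0$ which project into a long segment of the axis. This produces finitely supported functions whose Rayleigh quotients tend to $\beta$. The adjacency operator has norm $2\sqrt q$ on $\ell^2(\mathcal X)$, so $|\beta|\le2\sqrt q$. Hence $\beta$ belongs to the principal series. This proves (1).

For (3), take $q=2$ and $\beta=2$. The spherical function is given by \eqref{eq:rec} with $a=2$, $b=1$ and $x=\frac23$. Thus $\varphi(1)=\frac23$ and $\varphi(2)=\frac16$. By \eqref{eq:gen}, $\sum_{n\ge0}\varphi(n)=\frac43$, so $\sum_{n\ge3}\varphi(n)=-\frac12$. For $n\ge1$, the element $\gamma^n$ is represented by the primitive integral matrix
\[
\begin{pmatrix}2^{n+1}&2^n-1\\0&2\end{pmatrix},
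\]
so $\operatorname{dist}(o,\gamma^{\pm n}o)=n+2$. Therefore
\[
\sum_{n\in\bZ}\phi(\gamma^n)=1+2\sum_{n\ge3}\varphi(n)=0 .
\]

\subsection{The group $\PGL_n(F)$}

Let $\Phi_n$ be the standard Gaussian on $F^n$, or the indicator function of $\mathcal O_F^n$. With $|\cdot|$ the normalized absolute value of $F$, put
\[
\Psi_n(g)=|\det g|^{1/2}\int_{F^n}\Phi_n(xg)\Phi_n(x)\,dx,\qquad
\psi_{n,t}(g)=\int_{F^\times}\Psi_n(zg)\,|\det zg|^{it}\,d^\times z,
\]
for $g\in\GL_n(F)$ and $t\in\bR$. Integrate first in $z$, and then in $x$ using polar coordinates. This shows that $\psi_{n,t}(g)$ is a non-zero multiple of
\[
\int_K\Big(\frac{|\det g|^{1/n}}{\|e_nkg\|}\Big)^{n(\frac12+it)}\,dk,
\]
where $\|\cdot\|$ is the standard $K$-invariant height, with $\|zx\|=|z|\,\|x\|$. This is the spherical function of a unitary degenerate principal series of $\PGL_n(F)$, so it is positive definite. For $n=2$ every principal series spherical function arises in this way.

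By (1), we may choose a maximal split torus $S_2<\GL_2(F)$ and $t\in\bR$ with $\int_{S_2/F^\times}\psi_{2,t}=0$. Let $S_n=S_2\times(F^\times)^{n-2}$, embedded block diagonally. On this torus
\[
\Psi_n=\Psi_2\otimes\Psi_1^{\otimes(n-2)}.
\]
We have $\Psi_1(a)\le C\min(|a|,|a|^{-1})^{1/2}$, and conjugating the argument by a fixed matrix changes $\Psi_2$ by at most a bounded factor. Hence $\Psi_n$ is integrable on $S_n$, and
\[
\int_{S_n/F^\times}\psi_{n,t}=\int_{S_n}\Psi_n|\det|^{it}
=\Big(\int_{S_2/F^\times}\psi_{2,t}\Big)\Big(\int_{F^\times}\Psi_1(a)|a|^{it}\,d^\times a\Big)^{n-2}=0 .
\]
This proves (2), and completes the proof of Theorem~\ref{D}. \qed

\begin{remark}
The special vertex in Theorem~\ref{A} cannot be replaced by the midpoint of an edge. Let $F$ be non-Archimedean, let $A<\PGL_2(F)$ be the diagonal torus, and let $a\in A$ translate its axis by one step. The stabilizer $K'$ of the edge $\{o,ao\}$ is a maximal compact subgroup, and it admits Cartan and Iwasawa decompositions with respect to $A$.

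Let $v$ be the spherical unit vector of a unitary principal series $\pi$, with matrix coefficient $\phi$. Then $v+\pi(a)v$ is non-zero and $K'$-fixed. The Fourier transform of its matrix coefficient on $A/(A\cap K')\cong\bZ$ is $|1+e^{it}|^2\,\wh\phi(t)$, which vanishes when $e^{it}=-1$. So, for such $K'$, the conjecture fails with $H_{K'}\cong\bZ$ over every non-Archimedean field.
\end{remark}

\end{document}
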